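\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Recovery of Networks from Cascades]{Optimal Recovery of High Dimensional Networks from Cascades}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many cascades are needed to reconstruct the network on which they spread when only the infection times are recorded. For a connected network with $n$ nodes and total transmission rate at most $D$ per node, two linear programs estimate all rates from $N$ cascades with maximal error of order $D\sqrt{\ln(n)/N}$. This rate is minimax optimal. It requires no sparsity, incoherence or correlation decay, and the sources may be arbitrary.

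It follows that a connected graph of maximal degree $\Delta$ can be recovered in polynomial time from $O(\Delta^2\ln n)$ cascades. The best earlier bound known to us that is logarithmic in $n$ and holds for all such graphs is $O(\Delta^9\ln^2\Delta\,\ln n)$, attained by exhaustive search. We show that order $\Delta^2\ln n/\ln\Delta$ cascades are necessary. For weighted networks with smallest rate $\theta$, where $4\leq D/\theta\leq n$, the number required is of exact order $(D/\theta)^2\ln n$.
\end{abstract}

\maketitle

\section{Introduction}

Many networks can be observed only through the things that spread on them. A disease, a product or a piece of news starts at one node and travels along the edges. The data show when each node was reached, but not by whom. Such a record is called a cascade, or a trace. Methods for inferring the network from cascades were introduced by \cite{glk10}, \cite{ml10} and \cite{gbs11}, among others. Since there are usually far more candidate edges than cascades, it matters how many cascades are needed.

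Most answers rest on a condition that limits the dependence between infection times. In discrete time, \cite{ns12} assume correlation decay, which keeps cascades small, and \cite{ph15} assume a restricted eigenvalue condition. In continuous time, \cite{dgss14} obtain a bound cubic in the degree under eigenvalue and incoherence conditions on the Hessian of the likelihood. Whether a given network satisfies these conditions is hard to tell.

In this paper we consider the continuous time model in which a node $v$ that is still uninfected at time $t$ becomes infected at rate
\begin{align}
\mu_v(t)=\sum_{u}\beta^*_{uv}\,\varphi(t-T_u)\,\ind\{T_u<t\}.\label{model}
\end{align}
Here $T_u$ is the infection time of node $u$, the symmetric matrix $\beta^*$ contains the unknown transmission rates, and $\varphi$ is a known kernel. In the basic case $\varphi\equiv1$ and $\beta^*$ is the adjacency matrix of a connected graph with $n$ nodes and maximal degree $\Delta$. Every edge then transmits after a standard exponential delay.

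\cite{ackp13} called the number of cascades needed to recover such a graph its trace complexity. They proved that $O(\ln n)$ cascades suffice for trees, and gave two bounds for general graphs with uniformly drawn sources. One is $O(n\Delta\ln n)$. The other is $O(\Delta^9\ln^2\Delta\,\ln n)$ and requires a search over all possible neighbourhoods. They also showed that a clique on $\Delta$ nodes cannot be told from the same clique minus an edge with $\Delta^{2-\varepsilon}$ cascades. To our knowledge these are still the best bounds that hold without further conditions. They leave open what the exponent of $\Delta$ is, and whether $\mathrm{poly}(\Delta)\ln n$ cascades suffice for an algorithm that runs in time polynomial in both $n$ and $\Delta$. We answer both questions. In particular,
\begin{itemize}
\item[i)] we bound the error in the fitted infection rates of a Dantzig selector, for every network and every choice of sources.
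\item[ii)] we construct instruments whose population cross moments with the regressors are always diagonally dominant. Thus the design condition is proved rather than assumed.
\item[iii)] we show that a second linear program estimates every entry of $\beta^*$ with error of order $D\sqrt{\ln(n)/N}$, where $D$ bounds the row sums of $\beta^*$ and $N$ is the number of cascades. Cascades that die out early are covered as well.
\item[iv)] we deduce that $O(\Delta^2\ln n)$ cascades suffice to recover any connected graph in polynomial time.
\item[v)] we prove lower bounds. For weighted networks they match up to constants. For unweighted graphs they show that the exponent $2$ is correct, but a factor $\ln\Delta$ remains between the bounds.
\end{itemize}

The strategy comes from the analysis of vector autoregressions by \cite{kc15}. They control the largest score by a martingale argument. They then transfer a design condition from the population to a dependent sample, using only that the two moment matrices are close entry by entry and that the estimation error has a small $\ell_1$-norm; see also \cite{vdgb09}. In ordinary sparse regression this transfer is wasteful, because it needs a sample size quadratic in the sparsity. For cascades it costs nothing, because a quadratic sample size is needed anyway. The main difficulty is that the population Gram matrix of (\ref{model}) can be singular. We therefore apply the transfer to a different matrix, the one in ii).

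Several other ingredients are borrowed. The model is an additive hazards regression \citep{aalen80}, for which $\ell_1$-methods with data-driven thresholds were studied by \cite{gg12}. Our programs are versions of the selector of \cite{ct07} and of its instrumental variables form in \cite{gt11}. Using a first step so that only a product of two estimation errors remains is the idea behind \cite{zz14} and \cite{bch14}. The weight in our instrument is an inverse survival probability, as in \cite{rr92}. Short time windows have been used to learn from Glauber dynamics by \cite{bgs18} and \cite{swmm26}. Logarithmic or polylogarithmic observation times for Hawkes networks are due to \cite{lbbhd26} and \cite{ms26}. In those dynamics nodes keep producing events of their own, whereas in a cascade a node is infected once, and only through its neighbours.

Section \ref{secmodel} describes the model. Sections \ref{secfirst} and \ref{secsecond} treat the two steps of the estimator, Section \ref{seclower} gives the lower bounds, and Section \ref{secconc} concludes. All proofs are collected in the Appendix.

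\section{Model and notation}\label{secmodel}

Let $V=\{1,\dots,n\}$ with $n\geq2$. For $D>0$, let $\B$ be the set of symmetric $n\times n$ matrices with nonnegative entries, zero diagonal and row sums at most $D$. The graph of $b\in\B$ has an edge $\{u,v\}$ when $b_{uv}>0$. Throughout, $h=1/(10D)$.

A cascade starts with $T_s=0$ at a single source $s$ and evolves according to (\ref{model}). We put $T_v=\infty$ if $v$ is never infected. Equivalently, the edges carry independent delays with hazard functions $\beta^*_{uv}\varphi$, and $T_v$ is the length of the shortest path from $s$ to $v$.

\begin{assumption}\label{ass}
We observe the infection times in $N$ independent cascades with $\beta^*\in\B$. The source of each cascade is independent of its delays and has an arbitrary, possibly degenerate, distribution. The bound $D$ and the Borel function $\varphi:(0,\infty)\to[0,1]$ are known, and $\varphi\geq1/2$ on $(0,h]$. The graph of $\beta^*$ is connected, or $\varphi$ is integrable.
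\end{assumption}

The last sentence serves only to make the integrals below finite. Assumption \ref{ass} puts no bound on the number of neighbours of a node. It also covers the model in which each edge of an unweighted graph with adjacency matrix $A$ transmits with probability $p$ after a standard exponential delay. For that model one takes
\begin{align}
\beta^*=pA,\qquad \varphi(t)=\frac{e^{-t}}{1-p+pe^{-t}}\in[e^{-t},1],\qquad D=1\vee p\Delta.\label{pmodel}
\end{align}

\subsection{Further notation}
The regressors, the at-risk indicators and the rates implied by a matrix $b$ are
\begin{align*}
X_u(t)=\varphi(t-T_u)\ind\{T_u<t\},\qquad Y_u(t)=\ind\{T_u\geq t\},\qquad \mu^b_v(t)=\sum_ub_{uv}X_u(t).
\end{align*}
Thus $\mu_v=\mu_v^{\beta^*}$, and all rates vanish for $t\leq0$. A process is called predictable if its value at $t$ is a measurable function of $t$ and of the history strictly before $t$.

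For processes $f$ and $g$ computed from a cascade, put
\begin{align*}
\ip{f}{g}_v&=\sum_{c=1}^N\int_0^\infty f(t)g(t)Y_v(t)\,dt,\qquad \|f\|_v^2=\ip{f}{f}_v,\\
R_v(f,b)&=\sum_{c=1}^Nf(T_v)\ind\{0<T_v<\infty\}-\ip{f}{\mu_v^b}_v .
\end{align*}
In such sums the $c$th term is evaluated on cascade $c$. The residual moment $R_v(f,b)$ is affine in $b$, and
\begin{align}
R_v(f,\beta^*)-R_v(f,b)=\ip{f}{\mu_v^{b-\beta^*}}_v.\label{affine}
\end{align}

Let $N_v$ be the number of cascades with $T_v<\infty$ and $m_v=E N_v$. Define
\begin{align*}
m_{u\to v}=\sum_{c=1}^NP(T_u<T_v),\qquad m_{uv}=m_{u\to v}+m_{v\to u},\qquad m=\min_{u\neq v}m_{uv}.
\end{align*}
Finite infection times are almost surely distinct. Hence $m_{uv}$ is the expected number of cascades that reach $u$ or $v$, and $m_{uv}\geq m_u\vee m_v$. If $\varphi\equiv1$ and the graph is connected, then $m=N$.

Finally, $\|b\|_{\max}=\max_{u,v}|b_{uv}|$. For a fixed $\alpha\in(0,1)$ we set
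\begin{align*}
L=\ln(8n^3/\alpha),\qquad \lambda_v=4\sqrt{N_vL}+8L.
\end{align*}

\section{The Dantzig selector}\label{secfirst}

The first step estimator $\hat\beta$ is any matrix $b$ that satisfies
\begin{align}
b\in\B,\qquad |R_v(X_u,b)|\leq\lambda_v\quad\text{for all }u\neq v.\label{LP1}
\end{align}
No objective function is needed, because the $\ell_1$-constraint is part of $\B$. If (\ref{LP1}) has no solution we put $\hat\beta=0$.

\subsection{Results without conditions on the design}

\begin{theorem}\label{thm1}
Under Assumption \ref{ass} there is an event $\mathcal E$ of probability at least $1-\alpha$ on which $\beta^*$ satisfies (\ref{LP1}) and every solution $b$ of (\ref{LP1}) obeys
\begin{align}
\big\|\mu_v^{b-\beta^*}\big\|_v^2\leq4D\lambda_v\quad\text{for all }v.\label{pred}
\end{align}
\end{theorem}

The event $\mathcal E$ is specified in Lemma \ref{lemevent} and is the same in all results below. Inequality (\ref{pred}) is a slow rate: it bounds a squared error by a quantity of order $\sqrt{NL}$. This will be enough, since the second step is affected only by a product of two such errors.

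\subsection{Diagonal dominance}
To pass from fitted rates to coefficients one would usually invoke a restricted eigenvalue of the Gram matrix $(\ip{X_u}{X_w}_v)_{u,w}$. That is not possible here. If $v$ separates $u$ from the sources, then $X_uY_v\equiv0$. Moreover, when $\varphi\equiv1$, nodes that are infected long before $v$ give almost identical regressors.

We use instead the part of the recent history of $u$ that could not have been foreseen. For $a\in\B$ and $u\neq v$, define
\begin{align}
Z_u^a(t)&=\ind\{t-h\leq T_u<t\}-\int_{t-h}^tY_u(r)\mu^a_u(r)\,dr,\notag\\
\psi^a_{uv}(t)&=Z_u^a(t)\exp\Big(\int_{t-h}^t\mu_v^a(r)\,dr\Big).\label{instr}
\end{align}
For $a=\beta^*$, and unless $u$ is the source, $Z^a_u(t)$ is a martingale increment over a window of length $h$. It is therefore orthogonal to everything that happened before the window. Inside the window an infection of $u$ affects fewer than $1/9$ other nodes on average. The exponential factor undoes the selection that arises because $v$ is observed only while it is uninfected.

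Put $\Psi_{uvw}=\ip{\psi^{\beta^*}_{uv}}{X_w}_v$ and $\Gamma_{uvw}=E\Psi_{uvw}$.

\begin{theorem}\label{thm2}
Under Assumption \ref{ass} the following hold for all $u\neq v$.
\begin{itemize}
\item[i)] $\displaystyle \Gamma_{uvu}-\sum_{w\neq u}|\Gamma_{uvw}|\geq\frac h4\,m_{u\to v}$.
\item[ii)] On $\mathcal E$, $\displaystyle\max_w|\Psi_{uvw}-\Gamma_{uvw}|\leq\frac{10}{9}h\lambda_u$.
\end{itemize}
\end{theorem}

The right hand side in i) may be zero. However, whenever a cascade reaches $u$ or $v$, one of the two comes first. So at least one of the two orientations of each pair is informative, and since $\beta^*$ is symmetric one is enough.

Part ii) is the counterpart of the entrywise Gram matrix bound of \cite{kc15}. Each column of the estimation error has $\ell_1$-norm at most $2D$, and $Dh=1/10$. Replacing $\Psi$ by $\Gamma$ therefore costs no more than the noise in the scores.

\section{The two step estimator}\label{secsecond}

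The instruments depend on the unknown network, so we evaluate them at $\hat\beta$. The second step estimator $\tilde\beta$ is any matrix $b$ such that
\begin{align}
b\text{ satisfies (\ref{LP1})},\qquad \big|R_v(\psi^{\hat\beta}_{uv},b)\big|\leq2\lambda_v\quad\text{for all }u\neq v.\label{LP2}
\end{align}
Again we put $\tilde\beta=0$ if there is no solution. Both steps use all $N$ cascades. The following theorem is our main result.

\begin{theorem}\label{thm3}
Under Assumption \ref{ass}, with probability at least $1-\alpha$,
\begin{align}
\|\tilde\beta-\beta^*\|_{\max}\leq C\,D\sqrt{\frac{\ln(8n^3/\alpha)}{m}},\label{main}
\end{align}
where $C$ is an absolute constant. One may take $C=9000$.
\end{theorem}

Apart from $m$, which equals $N$ in the basic model, the bound depends on the network only through $D$ and $\ln n$. The diameter, the number of short cycles and the location of the sources play no role. Thresholding turns (\ref{main}) into exact recovery.

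\begin{corollary}\label{cor1}
Let Assumption \ref{ass} hold and let all nonzero rates be at least $\theta$. If $m>4C^2(D/\theta)^2L$, then with probability at least $1-\alpha$ the pairs with $\tilde\beta_{uv}>\theta/2$ are exactly the edges of $\beta^*$. In particular,
\begin{itemize}
\item[i)] a connected graph of maximal degree at most $\Delta$ with standard exponential delays is recovered as soon as $N>4C^2\Delta^2\ln(8n^3/\alpha)$;
\item[ii)] in the model (\ref{pmodel}) it suffices that $m>4C^2(\Delta\vee p^{-1})^2\ln(8n^3/\alpha)$.
\end{itemize}
\end{corollary}

For connected graphs, part i) is of no larger order than either general bound of \cite{ackp13}. It improves the first by a factor $n/\Delta$ and the second by a factor $\Delta^7\ln^2\Delta$.

\textbf{Remark 1:} Each of (\ref{LP1}) and (\ref{LP2}) is a linear feasibility problem with fewer than $n^2$ unknowns and $O(n^2)$ constraints. The coefficients are integrals over time. For $\varphi\equiv1$ each cascade contributes $O(n)$ elementary pieces to each of them, so the running time is polynomial in $n$ and $N$ whatever the degree. On $\mathcal E$ the matrix $\beta^*$ satisfies every moment constraint with slack at least $L/20$. Rounding the coefficients therefore affects only the constant $C$.

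\textbf{Remark 2:} Symmetry is essential only in the last step of the proof, where the two orientations of a pair are added. For a directed network, let $\B$ consist of the nonnegative matrices with zero diagonal and with row and column sums at most $D$, and read ``connected'' as ``strongly connected''. For $N\geq L$ the same proof then gives the bound $CD\sqrt{NL}/\min_{u\neq v}m_{u\to v}$. Some condition on $m_{u\to v}$ is needed, since the rate from $u$ to $v$ has no effect on cascades in which $v$ comes first.

\subsection{Asymptotic properties of the two step estimator}
Combined with the lower bound of the next section, Corollary \ref{cor1} shows how fast the graph may grow with the sample.

\begin{corollary}\label{cor2}
Consider connected graphs with standard exponential delays, $n=\lceil\exp(N^\rho)\rceil$ nodes and maximal degree at most $\Delta=\lceil N^\sigma\rceil$, where $\rho,\sigma>0$. Take $\alpha=1/n$. If $\rho+2\sigma<1$, the probability of exact recovery tends to one uniformly over these graphs. If $\rho+2\sigma>1$, then for all large $N$ every estimator fails on one of them with probability at least $1/2$.
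\end{corollary}

\section{Lower bounds}\label{seclower}

The next theorem applies to all estimators, whatever their running time. It holds for every choice of source distributions, uniform sources included.

\begin{theorem}\label{thm4}
Let $\varphi\equiv1$ and $n\geq64$. Fix the distributions of the sources and an arbitrary estimator.
\begin{itemize}
\item[i)] There is a connected $\beta^*\in\B$ for which the error in $\|\cdot\|_{\max}$ is at least $\frac D{16}\big(1\wedge\sqrt{\ln(n)/N}\big)$ with probability at least $1/2$.
\item[ii)] Let $4\leq D/\theta\leq n$ and $N\leq(D/\theta)^2\ln(n)/256$. There is a connected $\beta^*\in\B$, with all nonzero rates at least $\theta$, whose graph is estimated incorrectly with probability at least $1/2$.
\item[iii)] Let $3\leq\Delta\leq n$ and $N\leq\Delta^2\ln(n)/(256\ln\Delta)$. There is a connected unweighted graph of maximal degree at most $\Delta$ which is estimated incorrectly with probability at least $1/2$.
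\end{itemize}
\end{theorem}

For fixed $\alpha$, parts i) and ii) match Theorem \ref{thm3} and Corollary \ref{cor1} up to constants. The networks in each part differ from one known network in a single pair of nodes. Thus, in the worst case, an oracle that reveals the network up to one unknown pair would not improve the rate of $\tilde\beta$. Part iii) uses the clique with a missing edge from \cite{ackp13}. Chaining such cliques together and bounding the divergence directly gives the factor $\ln n$ and a single power of $\ln\Delta$.

\section{Conclusions}\label{secconc}

We have determined the minimax rate for estimating a connected network from cascades with exponential delays, and the number of cascades needed to recover a weighted network. Both are attained in polynomial time. For unweighted connected graphs the trace complexity lies between constant multiples of $\Delta^2\ln n/\ln\Delta$ and $\Delta^2\ln n$. We do not know which end of this range is correct.

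The main technical point is Theorem \ref{thm2}. The innovation of a node over a short window is a valid instrument in every network, and an entrywise concentration bound is enough to use it in the sample.

We have not tried to make the constant in Theorem \ref{thm3} small, and we report no simulations. It would be useful to adapt to an unknown $D$ or $\varphi$, and to allow infection times that are observed with error.

\section{Appendix}

We begin with a construction of a cascade in the style of \cite{harris78}. Let $\Pi$ be a Poisson process of points $\omega=(w,z,r,y)\in V\times V\times(0,\infty)\times(0,1]$, independent of the source, with intensity measure $\nu(d\omega)=\beta^*_{wz}\,dr\,dy$. We call $\omega$ an arrow from $w$ to $z$ at time $r$. The arrows are read in order of time, and $\omega$ infects $z$ at time $r$ if $Y_z(r)=1$ and $y\leq X_w(r)$. This produces the rates (\ref{model}).

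We use the Mecke equation \citep[Theorem 4.1]{lp18}. It states that
\begin{align}
E\sum_{\omega\in\Pi}g(\omega,\Pi)=\int E\,g(\omega,\Pi\cup\{\omega\})\,\nu(d\omega)\label{mecke}
\end{align}
for measurable $g$ that is nonnegative, or for which one side is finite with $|g|$ in place of $g$. In particular, for bounded predictable $f$,
\begin{align}
E\big[f(T_v)\ind\{0<T_v<\infty\}\big]=E\int_0^\infty f\,Y_v\,\mu_v\,dt.\label{comp}
\end{align}

Fix $v$ and a source $s\neq v$. Let $\Pi'$ be $\Pi$ without the arrows into $v$, and let a prime denote quantities computed from $\Pi'$. The two cascades coincide before time $T_v$. Given $\Pi'$, the time $T_v$ is the first point of a Poisson process with intensity $\mu_v'$. Put $S(t)=\exp(-\int_{-\infty}^t\mu_v'(r)\,dr)$. Then every bounded predictable $G$ that is a function of the infection times satisfies
\begin{align}
E[Y_v(t)G(t)]=E[S(t)G'(t)].\label{block}
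\end{align}

We shall often use that $Dh=1/10$ and $e^{Dh}\leq10/9$.

\begin{lemma}\label{lembern}
Let $\Lambda_v=\int_0^\infty Y_v\mu_v\,dt$ and $U_v=\ind\{T_v<\infty\}\vee\Lambda_v$. If $\xi$ is a function of a cascade with $|\xi|\leq U_v$, then for every $y>0$,
\begin{align*}
P\Big(\Big|\sum_{c=1}^N(\xi-E\xi)\Big|>\sqrt{6m_vy}+y\Big)\leq2e^{-y}.
\end{align*}
\end{lemma}

\begin{proof}
If $v$ is the source, then $\Lambda_v=0$. Otherwise put $H=\int_0^\infty\mu_v'\,dt$. Given $\Pi'$, the variable $\Lambda_v$ is the minimum of $H$ and a standard exponential variable, and $P(T_v<\infty\mid\Pi')=1-e^{-H}$. A sum of $k$ standard exponential variables is at least as large as its first term, so
\begin{align*}
E[\Lambda_v^k\mid\Pi']=\int_0^Hkx^{k-1}e^{-x}\,dx\leq k!\,(1-e^{-H}).
\end{align*}
It follows that $E|\xi|^k\leq(1+k!)P(T_v<\infty)\leq\frac32k!\,P(T_v<\infty)$ for $k\geq2$.

Bernstein's inequality \citep[Theorem 2.10]{blm13} says the following. If independent variables $\xi_c$ satisfy $\sum_cE|\xi_c|^k\leq k!\,\tau/2$ for all $k\geq2$, then their centred sum exceeds $\sqrt{2\tau y}+y$ with probability at most $e^{-y}$. Apply this to $\xi$ and $-\xi$ with $\tau=3m_v$.
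\end{proof}

\begin{lemma}\label{lemevent}
There is an event $\mathcal E$ with $P(\mathcal E)\geq1-\alpha$ on which, for all $u\neq v$ and all $w$,
\begin{itemize}
\item[a)] $\sqrt{6m_vL}+L\leq\lambda_v-L/20$ and $\lambda_v\leq5\sqrt{m_vL}+16L$;
\item[b)] $|R_v(X_u,\beta^*)|\leq\lambda_v-L/20$;
\item[c)] $\sup_{a\in\B}|R_v(\psi^a_{uv},\beta^*)|\leq\frac32\lambda_v$;
\item[d)] $|\Psi_{uvw}-\Gamma_{uvw}|\leq\frac{10}9h\lambda_u$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Apply Lemma \ref{lembern} to $\ind\{T_v<\infty\}$ with $y=L$. Outside an event of probability $2ne^{-L}$, all $v$ satisfy
\begin{align*}
|N_v-m_v|\leq\sqrt{6m_vL}+L\leq m_v/2+4L.
\end{align*}
Then $m_v\leq2N_v+8L$, and so $\sqrt{6m_vL}+L\leq\sqrt{12N_vL}+(\sqrt{48}+1)L\leq\lambda_v-L/20$. Also $N_v\leq\frac32m_v+4L$, which gives the second inequality. We work on this event below.

b) Let $f$ be predictable with values in $[0,1]$. The contribution of one cascade to $R_v(f,\beta^*)$ has mean zero by (\ref{comp}). It is the difference of two nonnegative terms, each at most $U_v$. Hence
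\begin{align}
P\big(|R_v(f,\beta^*)|>\sqrt{6m_vy}+y\big)\leq2e^{-y}.\label{score}
\end{align}
With $f=X_u$ and $y=L$ this gives b) outside a further event of probability $2n^2e^{-L}$.

c) Consider the predictable $[0,1]$-valued processes
\begin{gather*}
\zeta_{uu}(t)=\ind\{t-h\leq T_u<t\},\qquad \zeta_{uw}(t)=\frac1h\int_{t-h}^tY_uX_w\,dr\quad(w\neq u),\\
\eta_w(t)=\frac1h\int_{t-h}^tX_w\,dr .
\end{gather*}
They do not depend on $a$, and
\begin{align*}
\psi^a_{uv}=\Big(\zeta_{uu}-h\sum_{w\neq u}a_{wu}\zeta_{uw}\Big)\sum_{k=0}^\infty\frac1{k!}\Big(h\sum_wa_{wv}\eta_w\Big)^k.
\end{align*}
Thus $\psi^a_{uv}$ is a uniformly convergent linear combination of products $f=\zeta_{uw_0}\eta_{w_1}\cdots\eta_{w_k}$. The absolute values of the coefficients of order $k$ sum to at most $(1+Dh)(Dh)^k/k!$.

Apply (\ref{score}) with $y=(k+1)L$ to each of the at most $n^{k+3}$ choices of $(u,v,w_0,\dots,w_k)$. Outside a further event of probability
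\begin{align*}
\sum_{k\geq0}2n^{k+3}e^{-(k+1)L}\leq4n^3e^{-L},
\end{align*}
every product of order $k$ satisfies $|R_v(f,\beta^*)|\leq(k+1)\lambda_v$. For all $a\in\B$ simultaneously we then have
\begin{align*}
|R_v(\psi^a_{uv},\beta^*)|\leq(1+Dh)\sum_{k\geq0}\frac{(k+1)(Dh)^k}{k!}\lambda_v=(1+Dh)^2e^{Dh}\lambda_v\leq\tfrac32\lambda_v .
\end{align*}

d) The two terms of $Z_u^{\beta^*}$ are nonnegative, and their integrals over $t>0$ are $h\ind\{T_u<\infty\}$ and $h\Lambda_u$. The other factors in the integrand of $\Psi_{uvw}$ have a product in $[0,10/9]$. So the contribution of one cascade to $\Psi_{uvw}$ is at most $\frac{10}9hU_u$ in absolute value. Lemma \ref{lembern} gives d) outside a further event of probability $2n^3e^{-L}$.

The four probabilities sum to at most $8n^3e^{-L}=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On $\mathcal E$ the matrix $\beta^*$ satisfies (\ref{LP1}) by Lemma \ref{lemevent} b). Let $b$ be another solution and $\delta=b-\beta^*$. Then $\sum_u|\delta_{uv}|\leq2D$, and (\ref{affine}) gives
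\begin{align*}
\|\mu_v^\delta\|_v^2=\sum_{u\neq v}\delta_{uv}\big(R_v(X_u,\beta^*)-R_v(X_u,b)\big)\leq2D\cdot2\lambda_v.
\end{align*}
\end{proof}

The next lemma limits how far an infection can spread within one window. Call a node reachable from $u$ in $(r,t)$ if it is the end of a path of arrows that starts at $u$ and has strictly increasing times in $(r,t)$.

\begin{lemma}\label{lemreach}
If $0\leq r<t\leq r+h$, the expected number of nodes other than $u$ that are reachable from $u$ in $(r,t)$ is at most $1/9$.
\end{lemma}

\begin{proof}
By repeated use of (\ref{mecke}), the expected number of such paths with $k$ arrows is
\begin{align*}
\frac{(t-r)^k}{k!}\sum_{w_1,\dots,w_k}\beta^*_{uw_1}\beta^*_{w_1w_2}\cdots\beta^*_{w_{k-1}w_k}\leq\frac{(Dh)^k}{k!}.
\end{align*}
Summing over $k\geq1$ gives at most $e^{Dh}-1\leq1/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part ii) is Lemma \ref{lemevent} d). For part i), let $x\in[-1,1]^n$ be deterministic with $x_u=1$, and put $F(t)=\sum_wx_wX_w(t)$. Write $\psi=\psi_{uv}^{\beta^*}$ and $Z=Z_u^{\beta^*}$. We show that one cascade with any fixed source $s$ satisfies
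\begin{align}
\int_0^\infty E\big[\psi(t)F(t)Y_v(t)\big]\,dt\geq\frac h4P(T_u<T_v).\label{onecascade}
\end{align}
Averaging over the sources, summing over the cascades and choosing $x_w=-\mathrm{sign}(\Gamma_{uvw})$ for $w\neq u$ then gives i). Fubini's theorem applies because $\int_0^\infty|Z|\,dt\leq h(1+\Lambda_u)$.

If $s=v$, both sides of (\ref{onecascade}) are zero. So let $s\neq v$. Since $S(t)\exp(\int_{t-h}^t\mu_v'\,dr)=S(t-h)$, equation (\ref{block}) yields
\begin{align}
E\big[\psi(t)F(t)Y_v(t)\big]=E\big[S(t-h)Z'(t)F'(t)\big].\label{untilt}
\end{align}

Suppose first that $s=u$. Then $Z'(t)=\ind\{t\leq h\}$, and $S(t-h)=1$ for $t\leq h$. Every other node infected before $t$ is reachable from $u$ in $(0,t)$. By Lemma \ref{lemreach}, $EF'(t)\geq\varphi(t)-1/9\geq1/4$ for $0<t\leq h$. This proves (\ref{onecascade}) in this case.

Now suppose that $s\notin\{u,v\}$, and fix $t>0$. For an arrow $\omega=(w,z,r,y)$ put
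\begin{align*}
I(\omega)=\ind\{z=u,\ t-h\leq r<t\}\,Y'_u(r)\,\ind\{y\leq X'_w(r)\}.
\end{align*}
This depends on $\Pi'$ only through the arrows before time $r$, and almost surely
\begin{align*}
Z'(t)=\sum_{\omega\in\Pi'}I(\omega)-\int I(\omega)\,\nu(d\omega).
\end{align*}
Let $F^\omega(t)$ be the value of $F'(t)$ after $\omega$ has been added to $\Pi'$. Adding an arrow at a time $r\geq t-h$ does not change $S(t-h)$. Hence (\ref{mecke}), applied to $\Pi'$, gives
\begin{align}
E\big[S(t-h)Z'(t)F'(t)\big]=\int E\big[S(t-h)I(\omega)\{F^\omega(t)-F'(t)\}\big]\,\nu(d\omega).\label{addone}
\end{align}

Condition on the arrows before $r$, and suppose that $I(\omega)=1$. The later arrows are independent of this information. We compare the cascades with and without $\omega$.

With $\omega$, node $u$ is infected at time $r$, so its regressor at time $t$ is $\varphi(t-r)\geq1/2$. Without $\omega$, its regressor is zero unless there is an arrow into $u$ during $[r,t)$. This has probability at most $Dh=1/10$.

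A node $w\neq u$ that is not reachable from $u$ in $(r,t)$ has the same regressor at time $t$ in both cascades. To see this, read the arrows in order of time. An arrow between two nodes that have not yet been reached has the same effect in both cascades, while an arrow from $u$ or from a reached node makes its endpoint reached. Each reachable node changes $F'(t)$ by at most one. By Lemma \ref{lemreach}, the conditional expectation of $F^\omega(t)-F'(t)$ is therefore at least
\begin{align*}
\frac12-\frac1{10}-\frac19\geq\frac14.
\end{align*}

Insert this in (\ref{addone}) and integrate over $w$ and $y$. Using $S(t-h)\geq S(r)$ and then (\ref{block}), we get
\begin{align*}
E\big[S(t-h)Z'(t)F'(t)\big]&\geq\frac14\int_{t-h}^tE\big[S(r)Y_u'(r)\mu_u'(r)\big]\,dr\\
&=\frac14\int_{t-h}^tE\big[Y_v(r)Y_u(r)\mu_u(r)\big]\,dr.
\end{align*}
The integral of the last expression over $t>0$ is $\frac h4E\int_0^\infty Y_vY_u\mu_u\,dr$. By (\ref{comp}), applied to node $u$ with $f=Y_v$, this equals $\frac h4P(T_u<T_v)$. Together with (\ref{untilt}) this proves (\ref{onecascade}).
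\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Both $\tilde\beta$ and $\beta^*$ belong to $\B$, so the error is at most $D$. We may therefore assume $m\geq L$. We work on $\mathcal E$. By Lemma \ref{lemevent} b) and c), $\beta^*$ satisfies (\ref{LP1}) and (\ref{LP2}), so both programs have solutions.

Put $\delta=\tilde\beta-\beta^*$ and $\gamma=\hat\beta-\beta^*$. Choose $u\neq v$ with $|\delta_{uv}|=\|\delta\|_{\max}$, and let $\lambda=\lambda_u\vee\lambda_v$. By (\ref{affine}), (\ref{LP2}) and Lemma \ref{lemevent} c),
\begin{align}
\big|\ip{\psi_{uv}^{\hat\beta}}{\mu_v^\delta}_v\big|\leq4\lambda.\label{s1}
\end{align}

We first replace the estimated instrument by the true one. For every $a\in\B$ we have $|Z_u^a|\leq1$, and the exponent in (\ref{instr}) lies in $[0,Dh]$. Moreover, $Y_v(t)=1$ implies $Y_v(r)=1$ for all $r\leq t$. Therefore
\begin{align*}
Y_v(t)\big|\psi^{\hat\beta}_{uv}(t)-\psi^{\beta^*}_{uv}(t)\big|\leq\frac{10}9\int_{t-h}^t\big(Y_u|\mu_u^\gamma|+Y_v|\mu_v^\gamma|\big)\,dr .
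\end{align*}
The Cauchy--Schwarz inequality gives $\int(\int_{t-h}^tg\,dr)^2dt\leq h^2\int g^2\,dr$ for any function $g$. Combined with Theorem \ref{thm1} for $\hat\beta$, this shows that
\begin{align*}
\big\|\psi^{\hat\beta}_{uv}-\psi^{\beta^*}_{uv}\big\|_v\leq\frac{10}9h\big(\|\mu_u^\gamma\|_u+\|\mu_v^\gamma\|_v\big)\leq\frac{20}9h\sqrt{4D\lambda}.
\end{align*}
Theorem \ref{thm1} also applies to $\tilde\beta$, so $\|\mu_v^\delta\|_v\leq\sqrt{4D\lambda}$. Hence
\begin{align}
\big|\ip{\psi^{\hat\beta}_{uv}-\psi^{\beta^*}_{uv}}{\mu_v^\delta}_v\big|\leq\frac{80}9Dh\lambda=\frac89\lambda.\label{s2}
\end{align}

Next we pass to the population. We have $\ip{\psi^{\beta^*}_{uv}}{\mu_v^\delta}_v=\sum_w\Psi_{uvw}\delta_{wv}$, and Theorem \ref{thm2} ii) gives
\begin{align}
\Big|\sum_w(\Psi_{uvw}-\Gamma_{uvw})\delta_{wv}\Big|\leq\frac{10}9h\lambda\cdot2D=\frac29\lambda.\label{s3}
\end{align}
By Theorem \ref{thm2} i), the choice of $(u,v)$, and (\ref{s1})--(\ref{s3}),
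\begin{align*}
\frac h4m_{u\to v}\|\delta\|_{\max}\leq\Big|\sum_w\Gamma_{uvw}\delta_{wv}\Big|\leq\frac{21}4\lambda.
\end{align*}

Since $\delta$ is symmetric, the same inequality holds with $u$ and $v$ interchanged. Adding the two gives $\|\delta\|_{\max}\leq420D\lambda/m_{uv}$. Finally, $m_{uv}\geq m_u\vee m_v\vee L$, so Lemma \ref{lemevent} a) gives $\lambda\leq21\sqrt{m_{uv}L}$. Thus
\begin{align*}
\|\delta\|_{\max}\leq8820\,D\sqrt{L/m_{uv}}\leq8820\,D\sqrt{L/m}.
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Under the stated condition the right hand side of (\ref{main}) is less than $\theta/2$. For i) take $D=\Delta$, $\theta=1$ and $m=N$. For ii) take $\theta=p$ and $D=1\vee p\Delta$. Then $h\leq1/10$, so the kernel in (\ref{pmodel}) is at least $1/2$ on $(0,h]$.
\end{proof}

We turn to the lower bounds. Let $P_b$ denote the law of one cascade on the network $b$ with a given source.

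\begin{lemma}\label{lemkl}
Let $\varphi\equiv1$ and let $b$ be connected. Let $\bar b$ be obtained from $b$ by raising the rate of one pair $\{u,v\}$ by $\theta>0$. Then
\begin{align*}
\KL(P_b\|P_{\bar b})\leq\theta^2E_b\int_0^\infty\Big(\frac{\ind\{T_u<t\leq T_v\}}{\mu^b_v(t)+\theta}+\frac{\ind\{T_v<t\leq T_u\}}{\mu^b_u(t)+\theta}\Big)dt .
\end{align*}
\end{lemma}

\begin{proof}
The infection times of the nodes other than the source $s$ have density
\begin{align*}
\prod_{w\neq s}\mu^b_w(T_w)\exp\Big(-\int_0^{T_w}\mu^b_w\,dt\Big).
\end{align*}
Taking the expected log likelihood ratio and using (\ref{comp}),
\begin{align*}
\KL(P_b\|P_{\bar b})=\sum_wE_b\int_0^\infty Y_w\Big(\mu^b_w\ln\frac{\mu^b_w}{\mu^{\bar b}_w}+\mu_w^{\bar b}-\mu^b_w\Big)dt,
\end{align*}
where $0\ln0=0$. The integrand vanishes unless $w$ is one of $u,v$ and the other one is already infected. In that case $\mu_w^{\bar b}=\mu_w^b+\theta$. It remains to note that $x\ln\frac x{x+\theta}+\theta\leq\frac{\theta^2}{x+\theta}$ for $x\geq0$. For $x>0$ this follows from $\ln(1+\theta/x)\geq\theta/(x+\theta)$, and for $x=0$ it is an equality.
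\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We use Fano's inequality in the following form \citep[see][]{cover06}. For laws $P_1,\dots,P_M$ and any law $Q$, every test between the $P_j$ has average error probability at least
\begin{align*}
1-\frac{M^{-1}\sum_j\KL(P_j\|Q)+\ln2}{\ln M}.
\end{align*}
In each part we fix a network $\bar b$, and obtain connected networks $b_1,\dots,b_M$ by lowering one rate. We shall always have $M\geq n/4$, so that $M\geq16$ and $\ln M\geq\frac12\ln n$. Suppose that for every source
\begin{align*}
\frac1M\sum_j\KL(P_{b_j}\|P_{\bar b})\leq\kappa,\qquad\text{where }N\kappa\leq\tfrac18\ln n .
\end{align*}
Divergences add over independent cascades and average over the sources. Hence the index $j$ is then misidentified with average probability at least $1/2$.

i) Let $\bar b$ be a path with all rates $D/2$. Put $\theta=\frac D8(1\wedge\sqrt{\ln(n)/N})$, and let $b_j$ have the rate of the $j$th edge lowered to $x=D/2-\theta\geq D/4$. After one endpoint of this edge is infected, the other has infection rate $x$ and waits for a time with mean $1/x$. Lemma \ref{lemkl} allows $\kappa=8\theta^2/D^2$, and so $N\kappa\leq\frac18\ln n$. The $b_j$ are at distance $\theta$ from one another. An estimate with error below $\theta/2$ would therefore identify $j$.

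ii) Let $M=\lfloor n/3\rfloor$ and form $M$ triangles $\{w_j,u_j,v_j\}$. Give the edges $\{u_j,v_j\}$ rate $\theta$. Give the edges $\{w_j,u_j\}$, $\{w_j,v_j\}$ and $\{w_j,w_{j+1}\}$ rate $D/4$. Attach any remaining nodes to $w_M$ as a path with rates $D/4$. This defines $\bar b\in\B$, and $b_j$ is obtained by deleting $\{u_j,v_j\}$.

If the source is neither $u_j$ nor $v_j$, then under $b_j$ the node $w_j$ is infected before both. The later of the two then has rate $D/4$ and waits for a time with mean $4/D$. So the divergence is at most $16\theta^2/D^2$. If the source is $u_j$ or $v_j$, there is in addition an initial period, with mean $4/D$, during which the other one has rate zero. This adds $4\theta/D$ to the bound. For a given source this happens for at most one $j$. Since $M\geq n/4\geq D/(4\theta)$, the average divergence is at most
\begin{align*}
\frac{16\theta^2}{D^2}+\frac{4\theta}{DM}\leq\frac{32\theta^2}{D^2}=\kappa.
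\end{align*}
The assumption on $N$ gives $N\kappa\leq\frac18\ln n$.

iii) Take $\lfloor n/\Delta\rfloor$ cliques on $\Delta$ nodes. Join them in a chain by single edges, and attach any remaining nodes as a path at the end of the chain. Use distinct nodes of a clique for its two outside edges, so that all degrees are at most $\Delta$. This is $\bar b$. The graphs $b_j$ are obtained by deleting one edge inside a clique. They are connected, and there are $M\geq n(\Delta-1)/4$ of them.

Fix the source and a clique. The cascade enters the clique at a node $s'$ that does not depend on the deleted edge, and then runs as if the clique were isolated. Let $\{u,v\}$ be the deleted edge. Suppose that $k$ nodes of the clique are infected, including exactly one of $u$ and $v$. The other one then has rate $k-1$, and the next infection in the clique occurs at rate $k(\Delta-k)-1\geq k(\Delta-k)/2$. Let $\pi_k$ be the probability that exactly one of $u$ and $v$ is among the first $k$ infected nodes of the clique. Lemma \ref{lemkl} with $\theta=1$ bounds the divergence by
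\begin{align}
\sum_{k=1}^{\Delta-1}\frac{2\pi_k}{k^2(\Delta-k)}.\label{clique}
\end{align}
Write $H_\Delta=\sum_{k<\Delta}1/k$, and note that $\sum_{k<\Delta}1/(k(\Delta-k))=2H_\Delta/\Delta\leq1$.

Suppose $s'\notin\{u,v\}$. Until $u$ or $v$ is infected, each new infection in the clique is uniform among its uninfected nodes. Thus $\pi_k\leq2(k-1)/(\Delta-1)\leq2k/\Delta$, and (\ref{clique}) is at most $8H_\Delta/\Delta^2$. If $s'\in\{u,v\}$, we use $\pi_k\leq1$ to bound (\ref{clique}) by
\begin{align*}
\frac2\Delta\sum_{k<\Delta}\Big(\frac1{k^2}+\frac1{k(\Delta-k)}\Big)\leq\frac6\Delta .
\end{align*}
A fraction $2/\Delta$ of the edges of the clique contain $s'$. The average divergence is therefore at most
\begin{align*}
\frac{8H_\Delta+12}{\Delta^2}\leq\frac{28\ln\Delta}{\Delta^2}=\kappa .
\end{align*}
Again $N\kappa\leq\frac18\ln n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
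With $\alpha=1/n$, the quantity $\Delta^2L$ is of order $N^{\rho+2\sigma}$. If $\rho+2\sigma<1$, Corollary \ref{cor1} i) applies for all large $N$. If $\rho+2\sigma>1$, then $\Delta^2\ln n/\ln\Delta$ is of order $N^{\rho+2\sigma}/\ln N$, and Theorem \ref{thm4} iii) applies for all large $N$.
\end{proof}

\end{document}
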